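\documentclass[a4paper,12pt]{article}

\usepackage{indentfirst}
\usepackage{amsfonts,amsmath,amssymb,bm,a4wide,cite}

\begin{document}

\title{Comment on hep-ph/0606011:\\ spin light of neutrino in an arbitrary causal medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sloppy

\begin{abstract}
A high neutrino energy is not enough to make the influence of a medium on the
spin light photon negligible. We derive a necessary and sufficient condition,
and an upper bound on the rate, that hold for any causal law of dispersion and
absorption.
\end{abstract}

A left-handed neutrino of momentum $p$ acquires an additional energy $W$ in
matter. If $W>0$ and the neutrino has a magnetic moment $\mu$, it can become
right-handed by emitting a photon. This ``spin light of neutrino'' ($SL\nu$) was
proposed in \cite{LS}, and its quantum theory was developed in \cite{quantum}.
For the vacuum photon dispersion and negligible neutrino mass, the rate in
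Heaviside units is
\begin{equation}\label{G0}
\Gamma_0=\frac{\mu^2W^2(2p+W)}{8\pi}.
\end{equation}
It was objected in \cite{KM1} that photon dispersion in plasma forbids the
process. The reply \cite{reply} was that the plasma is unimportant at high enough
neutrino energy. Later calculations with a real plasmon mass $m_\gamma$
\cite{KM2,GLST1} gave the threshold $a_0\equiv m_\gamma^2/2Wp<1$ and the rate
\begin{equation}\label{old}
\Gamma/\Gamma_0=(1-a_0)(1+7a_0)+4a_0(1+a_0)\ln a_0 .
\end{equation}
Nonlocal weak corrections restrict the process for the electron flavor
\cite{KMS}. For muon and tau antineutrinos in neutron matter it remains open, and
the limit $a_0\to0$ of (\ref{old}) was taken in \cite{GLST2} to confirm the
statement of \cite{reply}.

Formula (\ref{old}), however, assumes that the photon is not absorbed during its
formation time, which is of order $1/W$. An integral representation of the
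spin-flip rate that allows for absorption was given in \cite{KM3}, but it needs
the whole photon spectral function as input. We show below that a single value of
the photon propagator bounds the $SL\nu$ rate and decides whether the medium can
be neglected. We also extend (\ref{old}) to any complex permittivity. The main
tool is analyticity along a light-like direction. It is due to Leontovich
\cite{Leon}, and has been applied to thermal rates in \cite{thermal} and to
constraints on the response of media in \cite{CJSS}. For bremsstrahlung, the
importance of absorption within the formation time was noticed in \cite{GG} and
reexamined in \cite{ABEI}.

We consider a massless neutrino with constant $W>0$, work to lowest order in
$\mu$, and neglect the weak absorption of the neutrino, as is done in
(\ref{old}). For an antineutrino the helicities are reversed. The medium is at
rest, homogeneous, isotropic and not optically active, and it is cold enough for
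stimulated emission to be ignored. Let
\[
D(\omega,k)=\frac{1}{k^2-\omega^2+\Pi(\omega,k)},\qquad
\rho=\frac1\pi\,\mathrm{Im}\,D
\]
be the retarded propagator of transverse photons and its spectral function. We
assume only the following two properties.

(A) \emph{Stability and canonical normalization.} For real $k$, the measure
$d\sigma_k(\omega)=2\omega\rho\,d\omega$ on $\omega\geq0$ is positive, has total
mass one, and
\[
D(\omega,k)=\int\frac{d\sigma_k(\omega')}{\omega'^2-\omega^2},\qquad
\mathrm{Im}\,\omega>0 .
\]
The unit mass expresses the equal-time commutator of the field. The vacuum
renormalization of the field is an ordinary radiative correction and is ignored.

(B) \emph{Causality.} One has
$D(\omega,k)=\int dt\,dz\,e^{i\omega t-ikz}D(t,z)$, where the response $D(t,z)$
to a plane sheet of current is a real tempered distribution that vanishes for
$t<|z|$.

For an energy $\omega$ and a momentum $k$ given up by the neutrino, we write
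\[
x=\frac kp,\qquad s=\frac{\omega-k}{W}.
\]
The conservation laws require $\omega-k\leq W$. The matter potential therefore
opens the timelike strip $0<s\leq1$, and every plasmon counted in (\ref{old}) lies
in it. We define the $SL\nu$ rate $\Gamma$ as the rate of transverse emission with
$0\leq s\leq1$. Even a very weak absorption can move part of the vacuum line $s=0$
to negative $s$, so we also consider the rate $\widetilde\Gamma$ in the wider
strip $-\frac12\leq s\leq1$. The departure of the photon line from $s=0$, averaged
over the vacuum spectrum $2(1-x)$, is measured by
\begin{equation}\label{Delta}
\Delta=\int_0^1 2(1-x)\,dx\int d\sigma_k\,h(s),\qquad
h(s)=\frac{|s|}{\sqrt{1+s^2}} .
\end{equation}
Finally, let $Z$ be the ratio of $D$ to the vacuum propagator at the point
$k=ip/2$, $\omega=ip/2+iW$. It is real by (B), and
\begin{equation}\label{Z}
Z=\frac1{1+\eta},\qquad \eta=\frac{\Pi(ip/2+iW,\;ip/2)}{W(p+W)} .
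\end{equation}

\emph{Our result is the following. Let $p\geq10W$ and
$\epsilon=(W/p)\ln(p/W)$. In every medium that satisfies (A) and (B),}
\begin{gather}
\frac{\Gamma}{\Gamma_0}\leq\min\{1,\pi Z\}+O(\epsilon),\qquad
\frac{\widetilde\Gamma}{\Gamma_0}\leq5Z+O(\epsilon),\label{R1}\\[2pt]
\frac13|1-Z|^{3/2}-O(\epsilon)\;\leq\;\Delta\;\leq\;
\Big[\frac\pi2|1-Z|+O(\epsilon)\Big]^{1/2},\label{R2}\\[2pt]
\int_0^1\Big|\frac1{\Gamma_0}\frac{d\widetilde\Gamma}{dx}-2(1-x)\Big|\,dx
\;\leq\;\frac72\,\Delta+O(\epsilon).\label{R3}
\end{gather}
\emph{The constants in $O(\epsilon)$ do not depend on the medium. In particular,
as $\epsilon\to0$, the distribution of the radiation in $x$ and $s$ over the wider
strip tends to the vacuum one if and only if $\eta\to0$.}

In neutron stars above the threshold of (\ref{old}) one has
$\epsilon\lesssim10^{-10}$, so the error terms play no practical role.

We begin the proof with the emission rate. Put $u=\omega-k$, $v=\omega+k$ and
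$P=2p+W$. The conservation laws $p+W=p'+\omega$ and $\bm p=\bm p'+\bm k$ allow the
region $u\leq W\leq v\leq P$. The angles $\theta$ and $\theta'$ that $\bm p$ and
$\bm p'$ make with $\bm k$ follow from the law of cosines:
\begin{align*}
\sin^2\frac\theta2&=\frac{(W-u)(P-v)}{4pk},&
\cos^2\frac\theta2&=\frac{(v-W)(P-u)}{4pk},\\
\sin^2\frac{\theta'}2&=\frac{(W-u)(P-u)}{4p'k},&
\cos^2\frac{\theta'}2&=\frac{(v-W)(P-v)}{4p'k}.
\end{align*}
The dipole vertex between two-component spinors of unit norm is
$\mu\,\chi_R'^\dagger\,\bm\sigma\cdot(\bm B\pm i\bm E)\,\chi_L$. For the two
circular waves with unit vector potential, $\bm\sigma\cdot(\bm B\pm i\bm E)$ is,
up to a phase, $\sqrt2\,u$ or $\sqrt2\,v$ times a spin raising or lowering matrix
along $\bm k$. The factor $u$ belongs to the wave that couples to a neutrino
moving along $\bm k$. Hence
\[
\sum|M|^2=2\mu^2\Big(v^2\sin^2\frac\theta2\sin^2\frac{\theta'}2
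+u^2\cos^2\frac\theta2\cos^2\frac{\theta'}2\Big).
\]
We insert this into the golden rule
$d\Gamma=2\pi\rho\sum|M|^2\,d^3p'/(2\pi)^3$, with
$d^3p'=2\pi(p'k/p)\,d\omega\,dk$, and obtain
\begin{equation}\label{K}
\frac{d\Gamma}{\Gamma_0}=K\,dx\,d\sigma_k,\qquad
K=\frac{(P-u)(P-v)}{pP}\;\frac{v^2(W-u)^2+u^2(v-W)^2}{4W^2\omega k}.
\end{equation}
For $\omega=k$ this integrates to one, in accordance with (\ref{G0}). For
$|u|,W\ll k$ it agrees with the transverse part of Eq.~(6) of \cite{KM3}.

Now let $-\frac12\leq s\leq1$. For $2W\leq k\leq p$ this whole interval is
allowed, and the substitution $u=Ws$, $v=2k+Ws$ gives
\[
K=2(1-x)\,w(s)+O(W/k),\qquad w(s)=(1-s)^2+s^2 .
\]
The remaining allowed momenta lie in $k<2W$ or $p<k<p+W$, and $K$ is bounded
there by an absolute constant. This is evident in the second range. In the first
range $W\leq v\leq5W$ and $\omega\geq W/4$, while the last numerator in (\ref{K})
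is at most $v^2[(W-u)+(v-W)]^2=4k^2v^2$. Since $\sigma_k$ has unit mass, we
conclude that
\begin{equation}\label{rate}
\frac{d\Gamma}{\Gamma_0}=2(1-x)\,w(s)\,dx\,d\sigma_k,\qquad 0\leq x\leq1,
\end{equation}
with an error whose modulus integrates to $O(\epsilon)$ over the strip.

Next we derive a sum rule for $\sigma_k$. Consider the function
\[
\Phi(k)=(W^2-2iWk)\,D(k+iW,k),\qquad \Phi(ip/2)=Z .
\]
At $\omega=k+iW$ the exponential in (B) is $e^{-Wt}e^{ik(t-z)}$, and $t\geq|z|$ on
the support of $D(t,z)$. Therefore $\Phi$ is holomorphic for
$\mathrm{Im}\,k>-W/2$ and grows at most polynomially for $\mathrm{Im}\,k\geq0$.
For real $k\geq0$ we use (A) and the factorization
$\omega^2-(k+iW)^2=(u-iW)(v+iW)$ to find
\[
\Phi(k)=\int\frac{d\sigma_k}{1+is}\Big(1-\frac{u}{v+iW}\Big),\qquad
\Phi(-k)=\overline{\Phi(k)} .
\]
Because $|u|\leq W|1+is|$ and $v\geq k$, it follows that
\begin{equation}\label{Phi}
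\Big|\Phi(k)-\int\frac{d\sigma_k}{1+is}\Big|\leq\frac{W}{\sqrt{k^2+W^2}} .
\end{equation}
In particular $|\Phi|\leq2$ on the real axis. By the Phragm\'en--Lindel\"of
theorem $\Phi$ is bounded in the upper half-plane, so it equals the Poisson
integral of its boundary values. At the point $ip/2$ this gives
$Z=\int_0^\infty c(x)\,\mathrm{Re}\,\Phi(xp)\,dx$, where
\[
c(x)=\frac4\pi\,\frac1{1+4x^2},\qquad \int_0^\infty c(x)\,dx=1 .
\]
The right side of (\ref{Phi}) integrates against $c$ to $O(\epsilon)$, and we
arrive at the sum rule
\begin{equation}\label{sum}
\int_0^\infty c(x)\,dx\int\frac{d\sigma_k}{1+s^2}=Z+O(\epsilon).
\end{equation}

The upper bounds follow by comparing (\ref{rate}) with (\ref{sum}). The identity
$(1-x)(1+4x^2)=1-x(1-2x)^2$ shows that
\begin{equation}\label{cmp}
2(1-x)\leq\frac\pi2\,c(x),\qquad x\geq0 .
\end{equation}
On $0\leq s\leq1$ we have $w\leq1\leq2/(1+s^2)$, which gives the first bound in
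(\ref{R1}). On $-\frac12\leq s\leq1$ we have $(1+s^2)w\leq25/8$, and $25\pi/16<5$
gives the second. The upper bound in (\ref{R2}) follows from the Cauchy--Schwarz
inequality applied to (\ref{Delta}), together with (\ref{cmp}), (\ref{sum}) and
$h^2=1-1/(1+s^2)$. For (\ref{R3}), note that $|w-1|=2|s|(1-s)\leq\frac72h$ inside
the wider strip, and that $1\leq\sqrt5\,h$ outside it. If $w$ is set to zero
outside the strip, then $|w-1|\leq\frac72h$ for all $s$, and integration gives
(\ref{R3}).

The lower bound in (\ref{R2}) needs analyticity once more, because (\ref{sum})
includes momenta $k>p$ that do not enter $\Delta$. Put $f(x)=|1-\Phi(xp)|$. Since
$|1-(1+is)^{-1}|=h(s)$, inequality (\ref{Phi}) gives
\[
\int_0^12(1-x)f\,dx\leq\Delta+O(\epsilon),\qquad
f(x)\leq1+W/p\quad(x\geq1).
\]
The function $\ln|1-\Phi|$ is subharmonic and bounded above, so
$\ln|1-Z|\leq\int_0^\infty c\ln f\,dx$. Let
$\tau=\int_0^1c\,dx=\frac2\pi\arctan2>\frac23$. Then $\bar c=c/\tau$ is a
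decreasing probability density on $[0,1]$, and $\bar c<2$. Jensen's inequality
gives
\[
\int_0^1\bar c\ln f\,dx\leq\ln\int_0^12(1-x)f\,dx
+\int_0^1\bar c\,\ln\frac{\bar c}{2(1-x)}\,dx .
\]
The last term is at most $-\int_0^1\bar c\ln(1-x)\,dx$. By Chebyshev's integral
inequality this is at most $-\int_0^1\ln(1-x)\,dx=1$. Hence
\[
|1-Z|\leq\big[e\Delta+O(\epsilon)\big]^{\tau}(1+W/p)^{1-\tau}.
\]
As $1/\tau<3/2$, $e<3$, and $|1-Z|\leq1+O(\epsilon)$ by (\ref{sum}), the lower
bound in (\ref{R2}) follows. Finally, $w\geq\frac12$, $w(0)=1$ and $\sigma_k$ has
unit mass. The distribution (\ref{rate}) therefore tends weakly to
$2(1-x)\delta(s)\,dx\,ds$ exactly when $\Delta\to0$, and by (\ref{R2}) this happens
exactly when $Z\to1$. The proof is complete.

To see what the condition $\eta\to0$ means, consider a medium without spatial
dispersion. Let $\gamma(\omega)=-\mathrm{Im}\,\Pi/\omega\geq0$ be the photon
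absorption rate. The Kramers--Kronig relation reads
\[
\Pi(\omega)=m_\gamma^2+\frac{2\omega^2}{\pi}\int_0^\infty
\frac{\gamma(\omega')\,d\omega'}{\omega^2-\omega'^2},\qquad
\mathrm{Im}\,\omega>0,
\]
where $m_\gamma^2\geq0$ is the collisionless contribution. To leading order in
$W/p$, definition (\ref{Z}) then gives
\begin{equation}\label{eta}
\eta=\frac{m_\gamma^2}{Wp}+\frac1{2W}\int_0^\infty c(x)\,\gamma(xp)\,dx .
\end{equation}
The first term equals $2a_0$ and vanishes at high energy. The second term compares
the formation time with the absorption time, and it need not decrease with energy.

The rate in such a medium can be found explicitly. At fixed $\omega\simeq xp$ one
has $\omega^2-k^2\simeq2\omega Ws$ and $|dk|=W\,ds$. The measure $dx\,d\sigma_k$
thus becomes
\[
\frac b\pi\,\frac{dx\,ds}{(s-a)^2+b^2},\qquad
a=\frac{\mathrm{Re}\,\Pi(\omega)}{2W\omega},\qquad b=\frac{\gamma(\omega)}{2W}.
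\]
Writing $w(s)=2[(s-a)^2+b^2]+2(2a-1)(s-a)+w(a)-2b^2$ and integrating (\ref{rate})
over $0\leq s\leq1$, we get
\begin{equation}\label{new}
\begin{split}
\frac1{\Gamma_0}\frac{d\Gamma}{dx}=\frac{2(1-x)}{\pi}\bigg\{&2b
+(2a-1)\,b\ln\frac{(1-a)^2+b^2}{a^2+b^2}\\
&+\big[w(a)-2b^2\big]\Big(\arctan\frac{1-a}{b}+\arctan\frac ab\Big)\bigg\}.
\end{split}
\end{equation}
For $b\to0$ and $a=a_0/x$, the right side becomes $2(1-x)\,w(a_0/x)$ on
$a_0<x<1$ and zero for $x<a_0$. Its integral is (\ref{old}). For $a^2+b^2\gg1$ the
expression in braces reduces to $2b/[3(a^2+b^2)]$.

The simplest absorbing medium has $\Pi=-i\gamma\omega$ with constant $\gamma$. It
describes the damped wave equation and satisfies (A) and (B). Here $a=0$ and
$b=\eta=\gamma/2W$ at all $p\gg W$. For large $\eta$, formula (\ref{new}) gives
$\Gamma/\Gamma_0\simeq2Z/3\pi$, however high the neutrino energy is. The power of
$Z$ in (\ref{R1}) therefore cannot be improved, although we do not claim that the
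constant $\pi$ is optimal. The other bound, $\Gamma\leq\Gamma_0$, is attained for
$\Pi=0$.

We turn to real matter. Unlike (\ref{R1})--(\ref{R3}), the numbers below are
estimates that depend on the input for $\gamma(\omega)$. In ordinary matter made
of light nuclei, with nucleon density $n$, the contact potential obeys
$W\lesssim\sqrt2G_Fn$. Photonuclear absorption at high energy has a cross section
$\sigma_{\gamma N}\gtrsim0.1$~mb per nucleon \cite{PDG}. As long as this value
persists and the nuclei absorb independently, (\ref{eta}) and (\ref{R1}) give
\[
\eta\gtrsim\frac{\sigma_{\gamma N}}{2\sqrt2\,G_F}\approx8\times10^3,\qquad
\Gamma\lesssim4\times10^{-4}\,\Gamma_0,
\]
independently of the density and of the energy.

In a neutron star the nucleons do not absorb independently. The photon converts
into a quark pair, which scatters many times while it forms. We use Migdal's rate
for the production of a massless pair \cite{Migdal} (see \cite{ABEI} for the
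modern notation), multiplied by $3\sum e_q^2=2$ for the three light flavors:
\[
\gamma(\omega)=\frac\alpha\pi\int_0^1dy\,\big[y^2+(1-y)^2\big]
\sqrt{\frac{\hat q}{y(1-y)\,\omega}}=\frac{3\alpha}4\sqrt{\frac{\hat q}\omega}.
\]
Here $\hat q$ is the squared transverse momentum that a quark gains per unit
length. Spatial dispersion is negligible when the photon virtuality, of order
$2W\omega$, is much less than $\sqrt{\hat q\omega}$, which is the case at the
energies considered below. The term with $m_\gamma$ is also negligible there. For
$\gamma\propto\omega^{-1/2}$ the Kramers--Kronig relation gives
$\mathrm{Re}\,\Pi=\omega\gamma$. Then (\ref{eta}) and (\ref{new}) yield
\begin{equation}\label{ns}
\eta=\frac{3\alpha}{4W}\sqrt{\frac{\hat q}p},\qquad
a=b=\frac\eta{2\sqrt x},\qquad
\frac\Gamma{\Gamma_0}\simeq\frac{16}{45\pi\eta}\quad(\eta\gg1).
\end{equation}
In this regime $\Gamma\propto W^3p^{3/2}$, instead of $\Gamma_0\propto W^2p$.

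We take the parameters of \cite{GLST2}: $n=10^{38}\,\mathrm{cm}^{-3}$,
$W=6.4$~eV and $m_\gamma=8.9$~MeV. For this density we adopt
$\hat q=0.01\,\mathrm{GeV^2/fm}$, guided by the value $0.02\,\mathrm{GeV^2/fm}$
found for the center of a heavy nucleus \cite{CDW}. Then
$\eta\approx(1.4\times10^{18}\,\mathrm{eV}/p)^{1/2}$, and $\Gamma/\Gamma_0$ takes
the following values.
\begin{center}
\begin{tabular}{ccccc}
\hline
$p$ & $\eta$ & no absorption (\ref{old}) & bound (\ref{R1}) & estimate (\ref{ns})\\
\hline
$0.1$ PeV & $120$ & $0.6$ & $0.03$ & $0.001$\\
$1$ PeV & $38$ & $0.9$ & $0.08$ & $0.003$\\
$10$ PeV & $12$ & $1.0$ & $0.24$ & $0.01$\\
\hline
\end{tabular}
\end{center}
By (\ref{eta}), further absorption channels can only increase $\eta$ and tighten
the bound. Near $10$~PeV the weak width of the neutrino, which is omitted both
here and in (\ref{old}), becomes comparable with $W$, so we do not extend the
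estimate to higher energies.

These bounds concern the spin light and do not limit the total helicity-flip rate.
The latter also includes longitudinal exchange and the region $k-\omega\gg W$.
In that region the process is ordinary magnetic scattering on the particles of the
medium, which occurs at $W=0$ as well.

Thus, the statement of \cite{reply} that the medium can be neglected at high
energy holds precisely for those media in which $\eta\to0$. A collisionless plasma
is one of them. According to our estimates, ordinary matter and neutron star
matter at PeV energies have $\eta\gg1$, and the $SL\nu$ rate in them lies two or
more orders of magnitude below $\Gamma_0$.

\end{document}
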